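\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\vv}{{\mathfrak v}}
\newcommand{\End}{\operatorname{End}_0}

\begin{document}

\title{Closed formulas for commuting differential operators of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

In this paper we determine the genera $g\ge2$ and ranks $l\ge2$ for which
the general commutative ring of ordinary differential operators can be
expressed through arbitrary functions and their derivatives. This is
possible only for $g=l=2$. For operators of orders 4 and 10 we write the
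formulas out.

Two commuting ordinary differential operators satisfy a polynomial relation
[1], which defines their {\sl spectral curve}. We deal with smooth spectral
curves. Let $\Gamma$ be a compact Riemann surface of genus $g$, let
$q\in\Gamma$, and let $A$ be the ring of meromorphic functions on $\Gamma$
regular outside $q$. By a {\sl ring of rank} $l$ we mean a homomorphism of
${\mathbb C}$-algebras $\lambda\mapsto L(\lambda)$ from $A$ to differential
operators in $t$ with holomorphic coefficients, such that $L(\lambda)$ has
order $ld$ and a nonvanishing leading coefficient whenever $\lambda$ has a
pole of order $d$. Changes of the variable and conjugations by functions are
regarded as trivial, so we do not normalize the leading coefficients.

For $l=1$ the operators are given by theta functions. For $l>1$ the rings
were classified by Krichever [2]. They depend on $l-1$ arbitrary functions,
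but to recover them from the spectral data one has to solve a Riemann
problem. Krichever and Novikov [3] replaced this problem by ordinary
differential equations on the Tyurin parameters and solved them for $g=1$,
$l=2$. Mokhov [4] did the same for $g=1$, $l=3$. In both cases the
coefficients are finite expressions in arbitrary functions and their
derivatives. Similar formulas for difference operators with $g=1$, $l=2$ are
given in [5] and [6]. For $g\ge2$, as far as we know, only particular
solutions have been found: by Mironov in rank two [7], [8], by Mokhov in
every rank [9], and in [10], [11]. The problem of finding the coefficients
in general is recalled as unsolved in [6].

To state this problem precisely we use the notion of class, which goes back
to Hilbert [12] and Cartan [13]. A {\sl formula of class} $m$ consists of a
system
$$
 y_i'=Y_i(t,y,u,u',\dots,u^{(k)}),\qquad i=1,\dots,m,\eqno{(1)}
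$$
and of expressions for the coefficients of $L(\lambda)$, for a finite set of
generators $\lambda$ of $A$, as functions of $t,y,u,\dots,u^{(k)}$. They
must give a ring of rank $l$ for every vector function $u(t)$ and every
solution $y(t)$ of (1). The order $k$ and the number of components of $u$
are arbitrary. The functions $Y_i$ and the coefficients may be any
holomorphic functions on some domain. Thus class 0 means a closed formula,
and each quadrature raises the class by one.

Let $g\ge2$. A ring assigns to each $t$ a bundle of rank $l$ on $\Gamma$
with a complete flag at $q$. Its determinant does not depend on $t$, and we
fix it once and for all. The stable bundles with flags form a variety $\M$
of dimension
$$
 N=(l^2-1)(g-1)+\frac{l(l-1)}2 .
$$
The Krichever--Novikov equations say that the resulting curve in $\M$ is
tangent to a certain distribution $\DD$ of rank $l$ (see section 2). We call
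a formula {\sl general} if the tangent lines of the curves it produces fill
a set with nonempty interior in the projectivization ${\mathbb P}(\DD)$.
This is the least one can ask of a general solution.

The following results hold for every $\Gamma$, every $q$ and every choice of
the determinant.

\begin{theorem}
Let $g\ge2$ and $l=2$. The least class of a general formula is exactly
$3g-6$. It is attained by a formula with one arbitrary function.
\end{theorem}

\begin{theorem}
Let $g\ge2$ and $l\ge3$. Every general formula has class at least
$\max\{1,\ l(g-2)-1\}$.
\end{theorem}

\begin{corollary}
For $g\ge2$ and $l\ge2$, a closed general formula exists if and only if
$g=l=2$.
\end{corollary}

When $g=l=2$ and $q$ is a Weierstrass point, the formula is elementary. Let
$\Gamma$ be the curve
$$
 w^2=F(z)=z^5+c_3z^3+c_2z^2+c_1z+c_0,
$$
where $F$ has no multiple roots, and let $q=\infty$. For a function $u(t)$
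put
$$
 R_2=2u-t^3-c_3t+c_2,\qquad R_1=u'^2-(3t^2+c_3)u'+2tu+c_1,
$$
$$
 R_0=2u'(u-tu')+c_0,\qquad h=R_2u''^2-R_1u''+R_0 .
$$

\begin{theorem}
Let $u(t)$ be any function with $u'''h\ne0$. Define a variable $x$ and a
function $V$ by
$$
 t_x^4=\frac{4h}{u'''^2},\qquad
 V=\frac{t_{xx}^2-2t_xt_{xxx}-4R_2}{4t_x^2}.\eqno{(2)}
$$
Put $H=\partial_x^2+V$ and $Q_2=1$, $Q_1=t$, $Q_0=u'(t)$. Then the operators
$$
 L_4=H^2+2t,\qquad
 L_{10}=\sum_{i=0}^2\Big(Q_iH-(Q_i)_x\partial_x+\frac12(Q_i)_{xx}\Big)L_4^i
$$
commute, and $L_{10}^2=F(L_4)$.

Conversely, near a general point, every ring of rank two on $(\Gamma,q)$
with $L(z)=(\partial_x^2+V)^2+W$ is generated by such a pair. Every ring of
rank two on $(\Gamma,q)$ is obtained from one of these by a change of
variable and a conjugation by a differential operator of order at most four.
\end{theorem}

Since $\partial_x=(4h/u'''^2)^{1/4}\partial_t$, no integration is needed to
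write these operators in the variable $t$. The conjugating operator is a
greatest common divisor, described in section 4. In genus one the reduction
to self-adjoint operators is due to Latham and Previato [14].

For example, take
$$
 F=z^5+27\alpha z^2+81,\qquad u=\frac{t^3}{3}-18\alpha .
$$
Then $h=81$ and $t=3x$, and we recover the operator
$L_4=(\partial_x^2+x^3+\alpha)^2+6x$ of [8].

Our lower bounds start from Hilbert's idea [12] of varying the highest
derivative that occurs in a formula, which is also used in control theory
[15], [16]. For distributions of rank two, class 0 is characterized by
Cartan's criterion [13]. The new step is to compute the brackets of $\DD$ in
the affine Lie algebra $\widehat{sl}_l$ and to use its ideals. The upper
bound is Monge's classical method of envelopes. We do not decide whether for
$g\ge3$ the system (1) can be chosen solvable by quadratures; Theorems 1 and
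2 bound their number from below. The case $g=1$, $l\ge4$ and difference
operators are not treated.

In section 2 we write the Krichever--Novikov equations in terms of bundles
with flags and prove three lemmas about them. Theorems 1 and 2 are proved in
section 3, and Theorem 3 in section 4.

\section{Krichever--Novikov equations on bundles with flags}

From now on $g\ge2$ and $l\ge2$. A {\sl chain} is a sequence of bundles
$\E_n\subset\E_{n+1}$, $n\in{\mathbb Z}$, of rank $l$ on $\Gamma$ such that
$\E_{n+l}=\E_n(q)$ and each $\ell_n=\E_n/\E_{n-1}$ is one-dimensional.
Equivalently, it is a bundle $\E_0$ with a complete flag at $q$. We take
$\deg\E_0=l(g-1)$ and fix $\det\E_0$. Chains form a smooth irreducible
stack, and those with stable $\E_0$ are parametrized by $\M$.

Let $\G_j$ be the sheaf of traceless meromorphic endomorphisms mapping
$\E_n$ into $\E_{n+j}$ for all $n$. Put
$$
 \n_j=\G_j/\G_{j-1},\qquad \n=\bigoplus_{j\ge1}\n_j .
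$$
Choose basis vectors $e_n\in\ell_n$ so that multiplication by a local
parameter at $q$ takes $e_{n+l}$ to $e_n$. The elements of $\n_j$ are the
maps $b^{[j]}:e_n\mapsto b_ne_{n+j}$. Here $b$ is an $l$-periodic sequence,
whose sum over a period is zero if $l\mid j$. The bracket is
$$
 [a^{[i]},b^{[j]}]=(a_{n+j}b_n-b_{n+i}a_n)^{[i+j]}.\eqno{(3)}
$$
This is the positive part of $\widehat{sl}_l$, and it is generated by
$\n_1$. We write $\delta_k$ for the indicator of the residue class of $k$
modulo $l$.

Consider a holomorphic family of chains and a vector field $v$ on its base.
A {\sl lift of degree} $\le j$ of $v$ is a covariant derivative $\nabla$
along $v$ which is linear over functions on $\Gamma$, is trivial on the
determinant, and maps $\E_n$ into $\E_{n+j}$ for all $n$. For $j\ge1$ it has
a {\sl symbol} in $\n_j$. The commutator of lifts of degrees $\le i$ and
$\le j$ is a lift of degree $\le i+j$ of the bracket of the fields. For
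$i,j\ge1$ its symbol is the bracket of the symbols.

We use the classification in the form given by Drinfeld [17] and Mumford
[18].

\begin{itemize}
\item Rings of rank $l$, up to conjugation by functions, correspond to
families of chains depending on $t$, with $H^0(\E_0)=0$, together with a
lift $\nabla$ of $d/dt$ of degree $\le1$ whose symbol $\Lambda$ has no zero
entries.
\end{itemize}

In this correspondence the sections over $\Gamma\setminus q$ are all the
differential operators, and $A$ acts by right multiplication. The sections
of $\E_n$ are the operators of order less than $n$, and $\nabla$ is left
multiplication by $d/dt$, up to adding a scalar function. Conversely, if
$\psi$ generates $H^0(\E_1)$, then the $\nabla^i\psi$ form a basis of the
sections over $\Gamma\setminus q$, and $L(\lambda)$ is read off from the
expansion of $\lambda\psi$ in this basis. The Tyurin parameters of [3]
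describe the bundle $\E_l$.

The tangent space of $\M$ is $H^1(\G_0)$. It consists of polar parts at $q$,
taken modulo $\G_0$ and modulo polar parts of global endomorphisms. The
Kodaira--Spencer class $\kappa(v)$ of a field is, up to sign, the polar part
of its lift. Let $T_j\subset H^1(\G_0)$ be the image of $\G_j/\G_0$, and let
$\h_j\subset\n_j$ be the image of $H^0(\G_j)$. Then
$$
 T_j/T_{j-1}=\n_j/\h_j ,\eqno{(4)}
$$
so $\h=\bigoplus\h_j$ has codimension $N$ in $\n$. The distribution $\DD$ is
$T_1$.

\begin{lemma}
If ${\mathfrak a}\subset\n$ is a graded ideal with ${\mathfrak a}_j\ne0$,
then
$$
 \operatorname{codim}{\mathfrak a}\le\sum_{i<j}\dim\n_i+\frac{l(l-1)}2 .
$$
\end{lemma}

{\sl Proof.} The torus of periodic rescalings of the $e_n$ acts on $\n$.
Replace each ${\mathfrak a}_i$ by its limit under a general one-parameter
subgroup. This gives an ideal with the same dimensions in which, for
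$l\nmid i$, the space ${\mathfrak a}_i$ is spanned by the $\delta_n^{[i]}$
with $n$ in some set $S_i\subset{\mathbb Z}/l$. Let $d_i$ be the codimension
of ${\mathfrak a}_i$ in $\n_i$. By (3),
$$
 [\delta_k^{[1]},b^{[i]}]=(b_{k-i}\delta_{k-i}-b_{k+1}\delta_k)^{[i+1]} .
$$

Suppose that $l\nmid i$ and $S_i\ne\emptyset$. If $l\nmid i+1$, this formula
gives $S_{i+1}\supset S_i\cup(S_i-1)$. If $l\mid i+1$, it shows that
${\mathfrak a}_{i+1}$ contains $(\delta_n-\delta_{n-1})^{[i+1]}$ for
$n\in S_i$, and then that $S_{i+2}\supset S_i\cup(S_i-1)\cup(S_i-2)$. In
both cases $d_{i+1}\le\max(d_i-1,0)$. In the second case also
$d_{i+2}\le\max(d_i-2,0)$.

If $l\nmid j$, then $d_j\le l-1$. If $l\mid j$, a nonzero element of
${\mathfrak a}_j$ is a nonconstant sequence, so it jumps at least twice in a
period, and $d_j,d_{j+1}\le l-2$. By induction
$d_{j+s}\le\max(l-1-s,0)$ for all $s\ge0$. Summation proves the lemma.
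\hfill$\square$

\medskip

Let ${\mathcal F}$ be one of the sheaves $\G_j$ or $\End(\E_n)(q)$, where
$\End$ denotes traceless endomorphisms. We call a chain in $\M$
{\sl generic} if $H^0(\E_0)=0$ and all the numbers $h^0({\mathcal F})$ take
their least values. Generic chains form a dense Zariski open set. We use the
following standard remark.

\medskip\noindent
$(*)$ {\sl For any chain, stable or not, and any $\xi\in H^1(\G_0)$, the
generic value of $h^0({\mathcal F})$ is at most the dimension of the kernel
of the map $H^0({\mathcal F})\to H^1({\mathcal F})$,
$\varphi\mapsto[\xi,\varphi]$.}

\medskip\noindent
Indeed, $\xi$ is tangent to a one-parameter deformation. The sections which
extend along it lie in this kernel, and their dimension is the value of
$h^0$ on nearby fibres.

\begin{lemma}
For a generic chain, $\h$ is an ideal of $\n$, and $H^0(\G_j)=0$ for
$j\le l(g-1)$.
\end{lemma}

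{\sl Proof.} Let $\varphi\in H^0(\G_j)$ have symbol $\bar\varphi$, and let
$\xi\in H^1(\G_0)$ be the class of an element $\theta\in\n_1$. By $(*)$,
$[\xi,\varphi]=0$ in $H^1(\G_j)$. This class is represented by the polar
part $[\theta,\bar\varphi]\in\G_{j+1}/\G_j$, which therefore comes from a
global section. Hence $[\n_1,\h]\subset\h$, and $\h$ is an ideal.

By stability $H^0(\G_0)=0$. The sum of $\dim\n_i$ over $i\le l(g-1)$ equals
$(l^2-1)(g-1)$. So if $\h_j\ne0$ for some $j\le l(g-1)$, Lemma 1 gives
$\operatorname{codim}\h<N$, a contradiction.\hfill$\square$

\medskip

In particular $\DD=\n_1$ at generic chains, and every vector field in $\DD$
has a unique lift of degree $\le1$. In genus two we need slightly more.

\begin{lemma}
Let $g=2$. For a generic chain:

{\rm(a)} if $l\ge4$, then $H^0(\G_{l+1})=0$;

{\rm(b)} if $l\ge5$, then $h^0(\G_{l+2})\le1$;

{\rm(c)} if $l=3$ and $3\nmid n$, then $H^0(\End(\E_n)(q))=0$.
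\end{lemma}

{\sl Proof.} Apply $(*)$ to a general $\xi$ and the split chain
$$
 \E_n=M_1(q)\oplus\dots\oplus M_n(q)\oplus M_{n+1}\oplus\dots\oplus M_l,
 \qquad 0\le n\le l,
$$
where the $M_i$ are general line bundles of degree 1 with the prescribed
product. In each case ${\mathcal F}$ is the traceless part of
$\bigoplus M_iM_k^{-1}(d_{ik}q)$, where $d_{ii}=1$ and
$d_{ik}\in\{0,1,2\}$. A diagonal entry has $h^0=h^1=1$. An off-diagonal
entry has $(h^0,h^1)=(0,1)$, $(0,0)$ or $(1,0)$ for $d_{ik}=0$, $1$ or $2$
respectively. For $d=0,2$ let $G_d$ be the graph on $\{1,\dots,l\}$ with one
edge for each pair $(i,k)$ with $d_{ik}=d$.

Suppose that $[\xi,\varphi]=0$. A nonzero map of line bundles is surjective
on $H^1$. So each nonzero off-diagonal entry $\varphi_{ik}$ contributes a
nonzero multiple of $E_{ii}-E_{kk}$ to the diagonal of $[\xi,\varphi]$,
where the $E_{ii}$ are the matrix units. If $G_2$ is a forest, these
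contributions are independent, and $\varphi$ must be diagonal. For the same
reason the entries of $[\xi,\varphi]$ with $d_{ik}=0$ then give
$\varphi_{ii}=\varphi_{kk}$. Thus the dimension of the kernel is less than
the number of components of $G_0$.

For ${\mathcal F}=\G_{l+s}$ we have $d_{ik}=1+\lfloor(s+k-i)/l\rfloor$. The
edges of $G_2$ are given by $k-i\ge l-s$, and those of $G_0$ by $i-k>s$. In
case (a), $G_2$ has one edge and $G_0$ is connected. In case (b), the edges
of $G_2$ form a path of length three, and $G_0$ has at most two components.
In case (c) we may take $n=1$ or $2$, and both graphs are paths on three
vertices.\hfill$\square$

\section{Proof of theorems 1 and 2}

{\sl The vector fields of a formula.} Take a general formula of class $m$.
Regard $t$, $y_i$ and all the derivatives $u_r^{(k)}$, $k\ge0$, as
independent coordinates, and put
$$
 D=\frac{\partial}{\partial t}+\sum_{r,k}u_r^{(k+1)}
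 \frac{\partial}{\partial u_r^{(k)}}+\sum_iY_i\frac{\partial}{\partial y_i}.
$$
Any admissible values of finitely many coordinates are attained by some
$u(t)$ and $y(t)$. So the formula defines a homomorphism $A\to\OO[D]$, where
$\OO$ is the ring of holomorphic functions of finitely many coordinates.

The construction of section 2, applied to $\OO[D]$, gives a holomorphic
family of chains and a lift $\nabla_D$ of degree $\le1$. Its symbol
$\Lambda$ has no zero entries. The family depends on finitely many
coordinates. Indeed, for a nonconstant $\lambda\in A$ the module $\OO[D]$ is
free of finite rank over $\OO[\lambda]$, and the generators of $A$ act by
finitely many matrices. By Sard's theorem we can shrink the domain so that
all the chains are generic and the map to ${\mathbb P}(\DD)$, given by the
chain and the line through $\Lambda$, is a submersion. This persists under
further shrinking.

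Call a vector field {\sl vertical} if it is a combination of the
$\partial/\partial y_i$. For large $K$ the field
$\partial/\partial u_r^{(K)}$ has a lift of degree $\le0$. Its successive
brackets with $D$ are the fields $\partial/\partial u_r^{(k)}$,
$k=K-1,\dots,0$, up to vertical terms, and we lift them by commutators. If
one of these lifts has degree $\le1$ and a symbol everywhere proportional to
$\Lambda$, then the next one has degree $\le2$ and symbol zero. So it again
has degree $\le1$.

Suppose that all these symbols are proportional to $\Lambda$. Then the image
of $\kappa$ is spanned by $\kappa(D)$ and the images of the vertical fields.
This gives $m\ge N-1$, which is more than we claim.

Otherwise, after shrinking, one of these fields $v$ has a lift of degree
$\le1$ whose symbol $\theta$ is nowhere proportional to $\Lambda$. Put
$$
 v_0=v,\quad v_{j+1}=[v_j,D],\qquad
 \theta_0=\theta,\quad\theta_{j+1}=[\theta_j,\Lambda].
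$$
Modulo vertical fields, each $v_j$ is a coordinate field or zero. Hence all
the $[v_i,v_j]$ are vertical. The bracket of a vertical field with $D$ or
$v$ is also vertical.

At a given point let $\vv\subset\n$ be the smallest subspace which contains
all the $[\theta_j,\theta_0]$ and is stable under brackets with $\Lambda$
and $\theta$. It is graded and is spanned by symbols of lifts of vertical
fields. The image of the vertical fields under $\kappa$ has dimension at
most $m$. Passing to its associated graded space by (4), we get
$$
 m\ge\dim\vv/(\vv\cap\h).\eqno{(5)}
$$

Choose the $e_n$ and the local parameter so that $\Lambda=1^{[1]}$. Then
$\theta=a^{[1]}$ with a nonconstant sequence $a$.

\begin{lemma}
One of the following holds.

{\rm(i)} Some bracket $[\theta_j,\theta_0]$ of degree $j+2\le\max(l,3)$ is
nonzero.

{\rm(ii)} $l\ge3$, the sequence $a$ has exactly one nonzero term $a_\nu$ in
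a period, and
$$
 [\theta_{l-1},\theta_0]=2a_\nu^2\,\delta_\nu^{[l+1]}\quad(l\mbox{ even}),
 \qquad
 [\theta_l,\theta_0]=-la_\nu^2\,(\delta_\nu+\delta_{\nu-1})^{[l+2]}
 \quad(l\mbox{ odd}).
$$
\end{lemma}

{\sl Proof.} Put $\Delta a_n=a_{n+1}-a_n$. By (3),
$\theta_j=(\Delta^ja)^{[j+1]}$, and the $n$-th entry of
$[\theta_j,\theta_0]$ is
$$
 a_n\,\Delta^ja_{n+1}-a_{n+j+1}\,\Delta^ja_n.\eqno{(6)}
$$
We may assume that $[\theta_1,\theta_0]=0$, that is,
$2a_na_{n+2}=a_{n+1}(a_n+a_{n+2})$.

If $a$ had no zeros, $1/a_n$ would be a periodic arithmetic progression,
hence constant. So $a$ has a zero. The equation shows that three consecutive
terms cannot include exactly one zero. Therefore the distance between
nonzero terms is at least 3, and $l\ge3$.

Let $e$ be the least such distance, with $a_\nu a_{\nu+e}\ne0$. If $e$ is
even, (6) equals $2a_\nu a_{\nu+e}$ for $j=e-1$ and $n=\nu$. If $e$ is odd,
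it equals $-ea_\nu a_{\nu+e}$ for $j=e$ and $n=\nu,\nu-1$. If $e<l$, then
$e+2\le2e\le l$, and we are in case (i). If $e=l$, all the other entries in
a period vanish, and we are in case (ii).\hfill$\square$

\medskip

{\sl The lower bound for $l=2$.} Here $\Lambda$ and $\theta$ span $\n_1$, so
$\vv$ is an ideal. By Lemma 4, $\vv_3\ne0$, and by Lemma 1,
$\operatorname{codim}\vv\le2+1+1=4$. Since $\h$ has codimension $3g-2$,
inequality (5) gives $m\ge3g-6$.

\medskip

{\sl The lower bound for $l\ge3$, $g\ge3$.} We claim that $\vv_j\ne0$
implies $\vv_{j+1}\ne0$. Let $d\ge2$ be the least period of $a$. The
elements of $\vv$ are sums of brackets of $d$-periodic sequences. So they
are $d$-periodic, and by (3) they have zero sum when their degree is
divisible by $d$. If a nonzero $b^{[j]}\in\vv$ commutes with $\Lambda$, then
$b$ is constant. Hence $d\nmid j$, and $[b^{[j]},\theta]\ne0$. This proves
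the claim.

By Lemma 4 it follows that $\vv_j\ne0$ for all $j\ge l+2$. By Lemma 2,
$\h_j=0$ for $j\le l(g-1)$. So (5) gives $m\ge l(g-2)-1$.

\medskip

{\sl The case $g=2$, $l\ge4$.} Suppose that $m=0$. Then $\vv\subset\h$, and
Lemma 2 excludes case (i) of Lemma 4. So case (ii) holds at every point,
with the same $\nu$ after shrinking. For even $l$ this contradicts Lemma
3(a).

Let $l$ be odd. Write $\Lambda e_n=\Lambda_ne_{n+1}$ in a basis which
depends only on the chain. In this basis $[\theta_l,\theta_0]$ is a nonzero
multiple of
$$
 (\Lambda_{\nu+1}\delta_\nu+\Lambda_{\nu-1}\delta_{\nu-1})^{[l+2]} .
$$
By Lemma 3(b) it spans $\h_{l+2}$. So the ratio
$\Lambda_{\nu+1}:\Lambda_{\nu-1}$ is determined by the chain. This is
impossible, because the map to ${\mathbb P}(\DD)$ is a submersion.

\medskip

{\sl The case $g=2$, $l=3$.} Suppose that $m=0$. As before, case (ii) holds
with a fixed $\nu$. It means that $\nabla_v$ preserves $\E_n$ for
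$n\not\equiv\nu \pmod 3$. We pass to the coarser chain formed by these
$\E_n$ and measure degrees and symbols with respect to it. Its successive
quotients are alternately the plane $\Pi=\E_{\nu+1}/\E_{\nu-1}$ and the line
$\ell=\ell_{\nu+2}$, where different periods are identified by a fixed local
parameter. A coarse symbol of odd degree is a pair of maps $\ell\to\Pi$,
$\Pi\to\ell$.

The lift $\nabla_D$ has coarse degree $\le1$, with a symbol
$B=(\alpha,\beta)$. Both the image of $\alpha$ and the kernel of $\beta$ are
equal to $\ell_\nu$, so $\beta\alpha=0$. The lift $\nabla_v$ has coarse
degree $\le0$, and we denote the induced covariant derivative by a dot. Then
$\nabla_{v_1}=[\nabla_v,\nabla_D]$ has coarse symbol
$\dot B=(\dot\alpha,\dot\beta)$. Since $a_\nu\ne0$, the scalar
$\varepsilon=\beta\dot\alpha$ is nonzero.

As $[v,v_1]=0$, the commutator $[\nabla_v,\nabla_{v_1}]$ is a global section
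of $\G_3$. It vanishes by Lemma 2, so $\ddot B=0$. Differentiating
$\beta\alpha=0$ twice, we get
$$
 \dot\beta\alpha=-\varepsilon,\qquad\dot\beta\dot\alpha=0.\eqno{(7)}
$$
As $[v_1,v_2]=0$, the commutator $[\nabla_{v_1},[\nabla_{v_1},\nabla_D]]$ is
also a global traceless endomorphism. It has coarse degree $\le3$, and by
(7) its symbol is
$$
 \dot B^2B-2\dot BB\dot B+B\dot B^2=3\varepsilon\,(-\dot\alpha,\dot\beta).
$$

Now fix the chain. Identify $\ell$ with ${\mathbb C}$, and $\Pi^*$ with
$\Pi$ by an area form. Then $\beta=r\alpha$ for some $r\ne0$, and (7) gives
$\dot\beta=r\dot\alpha$. Let $\Sigma\subset\Pi\oplus\Pi$ be the space of
symbols of global traceless endomorphisms of coarse degree $\le3$. We have
shown that $\Sigma$ contains a nonzero vector of the form $(p,-rp)$.

If one component of the symbol of such an endomorphism vanishes, the
endomorphism is a section of $\End(\E_{\nu+1})(q)$. If the other vanishes,
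it is a section of $\End(\E_{\nu+2})(q)$. By Lemma 3(c) at least one of
these sheaves has no sections. So $\Sigma$ is the graph of a linear map
defined on a subspace of one of the two summands, and $-r$ or $-1/r$ is an
eigenvalue of this map. Hence $r$ takes at most two values. But $r$ is
proportional to $\Lambda_{\nu+1}/\Lambda_{\nu-1}$, which takes infinitely
many values for a fixed chain. This contradiction completes the proof of
Theorem 2.

\medskip

{\sl The upper bound for $l=2$.} We work near a generic point of $\M$. By
Lemma 2, $\h_1=\h_2=0$. Also $\h_3\ne\n_3$, since otherwise the ideal $\h$
would have codimension $3<N$. As $\n_3=[\n_1,\n_2]$ and $\dim\n_2=1$, there
is by (4) a frame $X,Z$ of $\DD$ for which $X$, $Z$, $[X,Z]$, $[X,[X,Z]]$
are independent.

Take coordinates $s,\zeta_1,\dots,\zeta_{N-1}$ centred at the point, with
$X=\partial/\partial s$. Subtract a multiple of $X$ from $Z$ so that
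$Z=Z(s,\zeta)$ has only $\zeta$-components. Then $Z,Z_s,Z_{ss}$ are
independent. We may assume that $Z(0,0)=\partial/\partial\zeta_1$. Choose a
covector $p(t)$ which annihilates $Z(t,0)$ and $Z_s(t,0)$, but not
$Z_{ss}(t,0)$.

For $(\zeta,p)$ near $(0,p(0))$ the equation $\langle p,Z_s\rangle=0$
determines $s=\sigma(\zeta,p)$. Put
$\Phi(\zeta,p)=\langle p,Z(\sigma(\zeta,p),\zeta)\rangle$. Then
$\partial\Phi/\partial p=Z$. So by the Cauchy--Kovalevskaya theorem the
problem
$$
 \Phi(\zeta,d_\zeta S)=0,\qquad
 S|_{\zeta_1=0}=\sum_{i\ge2}p_i(t)\zeta_i
$$
has a holomorphic solution $S(t,\zeta)$ with $d_\zeta S(t,0)=p(t)$.

The substitution $s=\sigma(\zeta,d_\zeta S)$ reduces to $s=t$ at $\zeta=0$.
So $(t,\zeta)$ are new coordinates, in which $\DD$ is spanned by
$\partial/\partial t$ and $Z$. By construction $Z(S)=Z_t(S)=0$ and
$Z_{tt}(S)\ne0$. Differentiation in $t$ gives
$$
 Z(S_t)=0,\qquad Z(S_{tt})=-Z_t(S_t)=Z_{tt}(S)\ne0 .
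$$
Hence the functions $t$, $u=S$, $u_1=S_t$, $u_2=S_{tt}$ are independent. The
forms $du-u_1dt$ and $du_1-u_2dt$ vanish on $\DD$, and $dt,du_2$ are
independent on $\DD$.

Complete these four functions to a coordinate system by
$y_1,\dots,y_{N-4}$. On $\DD$ we have $dy_i=A_i\,dt+B_i\,du_2$ for some
holomorphic functions $A_i,B_i$. The integral curves with $dt\ne0$ are
therefore exactly those given by an arbitrary function $u(t)$ and a solution
of
$$
 y_i'=A_i(t,u,u',u'',y)+B_i(t,u,u',u'',y)\,u''',\qquad i=1,\dots,3g-6 .
$$
Restrict to the open set on which both entries of the symbol of the velocity
are nonzero. The construction of section 2 then expresses the coefficients
of $L(\lambda)$ holomorphically through finite jets of the curve. Since
$u'''$ is arbitrary, this formula is general. Theorem 1 is proved.

\section{Proof of theorem 3}

For functions $V(x)$, $W(x)$ and a polynomial $Q=z^2+Q_1(x)z+Q_0(x)$ put
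$$
 P=(z-W)Q+2VQ_{xx}+V_xQ_x+\frac12Q_{xxxx},\qquad
 R=\frac14Q_{xx}^2-\frac12Q_xQ_{xxx}-VQ_x^2 .
$$
Differentiation gives the identity
$$
 R_x=-Q_x\big(P-(z-W)Q\big).\eqno{(8)}
$$
The common eigenfunctions of a ring of rank two satisfy an equation
$\psi_{xx}=\chi_1\psi_x+\chi_0\psi$, whose coefficients are rational on
$\Gamma$. We use the case $g=2$ of a theorem of Mironov [8].

\begin{itemize}
\item Let $L(z)$ be monic and have no term with $\partial_x^3$. It has the
form $(\partial_x^2+V)^2+W$ if and only if $\chi_1$ is invariant under
$w\mapsto-w$. In this case there is a polynomial $Q$ such that
$$
 F=PQ+R.\eqno{(9)}
$$
\end{itemize}

Equation (9) is also sufficient. Let $H=\partial_x^2+V$, and let $\psi$
solve the second order equation
$$
 QH\psi-Q_x\psi_x+\frac12Q_{xx}\psi=w\psi,\qquad w^2=F(z).
$$
Solving for $H\psi$, applying $H$ and eliminating $\psi_{xx}$, we find
$$
 Q^2(H^2+W-z)\psi=(w^2-PQ-R)\psi=0 .
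$$
Put $L_4=H^2+W$ and define $L_{10}$ by the sum in Theorem 3. Then
$L_4\psi=z\psi$ and $L_{10}\psi=w\psi$. The operators $[L_4,L_{10}]$ and
$L_{10}^2-F(L_4)$ annihilate infinitely many independent functions, so they
vanish.

It remains to solve (9). Primes denote derivatives in $t$. Put
$$
 W=2t,\qquad Q=z^2+tz+u',\qquad\xi=Q_t=z+u'',
$$
$$
 \widehat P=z^3-tz^2+(t^2-u'+c_3)z+2(tu'-u),\qquad
 \widehat R=R_2z^2+R_1z+R_0 .
$$
Direct calculation gives $F=\widehat PQ+\widehat R$ and
$\widehat P_t=-(z-2t)\xi$. Hence
$$
 \widehat R_t=-\xi\big(\widehat P-(z-2t)Q\big).\eqno{(10)}
$$
Write $\widehat R=h+h_1\xi+R_2\xi^2$. Setting $\xi=0$ in (10), we get
$h'+h_1u'''=0$.

Now let $t=t(x)$ be any nonconstant function, and put
$\eta=\frac12t_x^2u'''$. Then $Q_x=t_x\xi$ and $Q_{xx}=t_{xx}\xi+2\eta$,
whence
$$
 R=\eta^2-t_x^2\eta'\,\xi+
 \Big(\frac14t_{xx}^2-\frac12t_xt_{xxx}-Vt_x^2\Big)\xi^2.\eqno{(11)}
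$$
Equations (2) say that the coefficients of $\xi^0$ and $\xi^2$ in $R$ and
$\widehat R$ agree. The coefficients of $\xi$ then agree too, because
$$
 h_1=-\frac{h'}{u'''}=-\frac{2\eta\eta'}{u'''}=-t_x^2\eta' .
$$
So $R=\widehat R$. Comparing (8) with (10), we get $P=\widehat P$, and (9)
holds. This proves the first assertion.

\medskip

Conversely, suppose that (9) holds. The coefficient of $z^4$ gives $W=2Q_1$.
Differentiating (9) and using (8), we get
$$
 P_x=-(z-W)Q_x.\eqno{(12)}
$$
If $Q_1$ were constant, $P-(z-W)Q$ would not depend on $z$, while its
$x$-derivative would be $-2(z-W)Q_x$. Then $Q_x=0$ and $F=(z-W)Q^2$, which
is excluded. So near a general point $t=Q_1$ is a coordinate.

Since $F-PQ$ has degree at most 2, we have
$$
 P=z^3-tz^2+(t^2-Q_0+c_3)z+P_0,
$$
and (12) gives $P_0'=2tQ_0'$. Put $u=tQ_0-P_0/2$. Then $u'=Q_0$, so
$P=\widehat P$ and $R=\widehat R$. If $u'''\not\equiv0$, then (11) gives
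$h=\eta^2\not\equiv0$ and both equations (2).

Suppose that $u'''\equiv0$. Then $z_0=-u''$ is constant, and by (11) $R$ is
divisible by $(z-z_0)^2$. By (10), $P(z_0)=(z_0-2t)Q(z_0)$. But $P(z_0)$ and
$Q(z_0)$ are constant, because $P_t$ and $Q_t$ are divisible by $\xi$. So
both vanish, and $z_0$ is a multiple root of $F=PQ+R$, which is again
excluded. This proves the second assertion.

\medskip

Finally, take any ring of rank two. Every line bundle of degree zero on
$\Gamma$ has the form $\OO(dq-\gamma)$, where $\gamma$ is an effective
divisor of degree $d\le2$ on $\Gamma\setminus q$. Tensor the chain with this
bundle. The module of sections over $\Gamma\setminus q$ becomes the left
ideal generated by the operators $L(\lambda)$ with $\lambda$ vanishing on
$\gamma$. Near a general point this ideal is generated by their greatest
common right divisor $G$, which has order $2d$. So the new chain corresponds
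to the ring $GL(\lambda)G^{-1}$. Tensoring with the inverse bundle restores
the original ring, up to conjugation by a function.

Choose the line bundle so that the new chain has $\det\E_2=\OO(4q)$.
Normalize $L(z)$ by a change of variable and a conjugation by a function.
The Wronskian $\psi\wedge\nabla\psi$ is a section of $\OO(4q)$, hence a
polynomial in $z$. Its logarithmic derivative differs from $\chi_1$ by a
function of $x$ alone, so $\chi_1$ is invariant under $w\mapsto-w$. By
Mironov's theorem the new ring has $L(z)=(\partial_x^2+V)^2+W$. The original
ring is obtained from it by the inverse tensoring, that is, by conjugation
with an operator of order at most four. Theorem 3 is proved.

\vskip7mm {\bf References}

\vskip3mm

[1] Burchnall, J.L.; Chaundy, T.W. Commutative ordinary differential
operators // Proc. London Math. Soc. Ser. 2. 1923. V. 21. P. 420--440.

[2] Krichever, I.M. Commutative rings of ordinary linear differential
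operators // Funk. Anal. Pril. 1978. V. 12. N. 3. P. 20--31.

[3] Krichever, I.M.; Novikov, S.P. Holomorphic bundles over algebraic curves
and nonlinear equations // Russ. Math. Surveys. 1980. V. 35. N. 6.
P. 53--79.

[4] Mokhov, O.I. Commuting differential operators of rank 3, and nonlinear
equations // Izv. Akad. Nauk SSSR Ser. Matem. 1989. V. 53. N. 6.

[5] Krichever, I.M.; Novikov, S.P. A two-dimensionalized Toda chain,
commuting difference operators, and holomorphic vector bundles // Russ.
Math. Surveys. 2003. V. 58. N. 3. P. 473--510.

[6] Mironov, A.E. Discrete analogues of the Dixmier operators //
arXiv:math-ph/0610064.

[7] Mironov, A.E. A ring of commuting differential operators of rank 2
corresponding to a curve of genus 2 // Sbornik Math. 2004. V. 195. N. 5.
P. 711--722.

[8] Mironov, A.E. Self-adjoint commuting ordinary differential operators //
Invent. Math. 2014. V. 197. P. 417--431; arXiv:1107.3356.

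[9] Mokhov, O.I. Commuting ordinary differential operators of arbitrary
genus and arbitrary rank with polynomial coefficients // arXiv:1303.4263.

[10] Davletshina, V.N.; Mironov, A.E. On commuting ordinary differential
operators with polynomial coefficients corresponding to spectral curves of
genus two // arXiv:1606.01346.

[11] Oganesyan, V. Commuting differential operators of rank 2 with rational
coefficients // arXiv:1608.05146.

[12] Hilbert, D. \"Uber den Begriff der Klasse von Differentialgleichungen
// Math. Ann. 1912. V. 73. P. 95--108.

[13] Cartan, \'E. Sur l'\'equivalence absolue de certains syst\`emes
d'\'equations diff\'erentielles et sur certaines familles de courbes //
Bull. Soc. Math. France. 1914. V. 42. P. 12--48.

[14] Latham, G.A.; Previato, E. Darboux transformations for higher-rank
Kadomtsev--Petviashvili and Krichever--Novikov equations // Acta Appl. Math.
1995. V. 39. P. 405--433.

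[15] Sluis, W.M. A necessary condition for dynamic feedback linearization //
Systems Control Lett. 1993. V. 21. P. 277--283.

[16] Rouchon, P. Necessary condition and genericity of dynamic feedback
linearization // J. Math. Systems Estim. Control. 1994. V. 4. N. 2.

[17] Drinfeld, V.G. Commutative subrings of certain noncommutative rings //
Funct. Anal. Appl. 1977. V. 11. N. 1. P. 9--12.

[18] Mumford, D. An algebro-geometric construction of commuting operators
and of solutions to the Toda lattice equation, Korteweg--de Vries equation
and related nonlinear equations // Proc. Internat. Symposium on Algebraic
Geometry (Kyoto, 1977). Tokyo: Kinokuniya, 1978. P. 115--153.

\end{document}
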